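# Planar torsion obstructs contact type embeddings: a proof by symplectic cutting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Wendl's theorem that a closed contact 3-manifold with planar torsion has no contact type embedding into a closed symplectic 4-manifold. An explicit symplectic cut in a collar closes the planar pages to spheres. This replaces the symplectic handles of the simplest earlier proofs. An open-and-closed argument with embedded holomorphic spheres then finishes the proof. It needs no generic almost complex structure, and it treats separating and non-separating embeddings together.

## 1. Introduction

**Theorem 1** (Wendl [W1, Theorem 1]). *A closed contact 3-manifold with planar torsion of any order admits no contact type embedding into a closed symplectic 4-manifold, and is not strongly fillable.*

### Earlier proofs

The proof in [W1] uses punctured holomorphic curves, Siefring's intersection theory and an analysis of holomorphic buildings. Niederkrüger and Wendl [NW] extended it to weak fillings.

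The simplest earlier proofs that I know first attach symplectic handles which cap off boundary components of the pages. They generalize constructions of Eliashberg [E] and Gay [G].

- Wendl [W2] builds symplectic 2-handles and round handles. These give a cobordism to an overtwisted manifold, which excludes fillings by the Gromov–Eliashberg theorem. Non-separating embeddings are excluded by a second argument, which constructs a symplectic cap containing a sphere of square zero and adapts [ABW].
- Lisi, Van Horn-Morris and Wendl [LVW] build a model collar and a spine removal cobordism for the more general spinal open books. They then apply the theory of closed holomorphic curves.

In both papers the main work is the construction of the cobordism. The recent treatment by symplectic field theory in [Zho] takes the cobordism of [W2] as input.

### What is new

I keep the strategy of turning planar pages into spheres. The contribution is a shorter and more elementary proof, not a new statement.

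1. **The handles are replaced by a cut.** In suitable coordinates, a collar near a binding circle or interface torus is the region under a parabola. We slice off its tip by Lerman's symplectic cut [L]. This amounts to one change of coordinates. The new boundary is a smooth quadric, so there are no corners to round.
2. **No theory of supported contact structures is needed.** We start from an arbitrary Giroux form. We use neither a model for it nor the uniqueness of supported contact structures, and we construct no contact structure on the new boundary.
3. **One argument with spheres covers all cases.** It uses no symplectic caps, no result on overtwisted manifolds, no classification of ruled surfaces and no generic transversality.

No lemma of [W1], [W2] or [LVW] is used. The outside input consists of the textbook facts (F0)–(F4) stated below and Hopf's maximum principle.

Several ideas are borrowed. The form $\alpha$ of §3 is a confoliation [ET] like the one in [W1, §3.2]. The long collar is Eliashberg's trick [E, Proposition 4.1]. The periodic end comes from [ABW]. Sweeping out a manifold by spheres and applying a maximum principle at the boundary is McDuff's method [M]. Gironella and Yu [GY, Theorem 1] use that method to prove a relative of our Proposition 4 for geodesible confoliations in all dimensions. Treating reducible curves through their negative components, with no genericity, is familiar from Zariski's lemma and from [Zha].

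## 2. Definitions and the general statement

Contact structures are positive and co-oriented. Symplectic 4-manifolds are oriented by the square of the form, and boundaries carry the boundary orientation.

We recall the definitions of [W1, §2]. A *blown up summed open book* on a compact connected 3-manifold $M_0$ is made from finitely many connected open books. One replaces some binding circles by boundary tori, and glues some of these tori in pairs, matching the oriented boundaries of the pages. The remaining binding is denoted $B$, and the glued tori form the *interface* $I$.

Thus there is a fibration $\pi:M_0\setminus(B\cup I)\to S^1$. Each component $N$ of $B\cup I\cup\partial M_0$ has a neighbourhood $U_N\subset M_0$ with positively oriented coordinates $(\theta,\rho,\phi)$. Here $\theta,\phi$ are angles, $N=\{\rho=0\}$, and:

- if $N\subset B$, then $(\rho,\phi)$ are polar coordinates on a disc and $d\pi=d\phi$;
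- if $N\subset I$, then $\rho$ takes both signs and $d\pi=\pm d\phi$ for $\pm\rho>0$;
- if $N\subset\partial M_0$, then $\rho\ge0$ and $d\pi=d\phi$.

Put $r=|\rho|$, so that $dr\wedge d\pi=d\rho\wedge d\phi$ off $N$. The components of $U_N\setminus N$ are the *sides* of $N$. The closures of the components of $M_0\setminus(B\cup I)$ are the *pieces*. The fibres of $\pi$ in one piece are connected and are called *pages*. A page has one end for each side that lies in its piece.

A contact structure is *supported* if it has a contact form $\lambda$, called a *Giroux form*, whose Reeb field $R$ satisfies:

- $d\pi(R)>0$ off $B\cup I\cup\partial M_0$;
- $R$ is a positive multiple of $\partial_\theta$ along each $N$.

The definition in [W1] has a further condition on the characteristic foliations of the tori, which we do not need. Since $d\lambda$ is an exact area form on the pages, every page has at least one end.

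Such a contact manifold $M_0$ is a *partially planar domain* if some piece $M^P$ has pages of genus zero and is disjoint from $\partial M_0$. It is *symmetric* if $B=\partial M_0=\emptyset$, there are exactly two pieces, their pages are diffeomorphic, and every interface torus has one side in each piece.

A *planar torsion domain* is a partially planar domain which is not symmetric and has $M_0\ne M^P$. A contact manifold has *planar torsion* if it contains one. The order is the number of ends of a page of $M^P$ minus one, and plays no role here. (Connectedness of $M_0$ is implicit in [W1]. Without it, two copies of the standard $S^3$ would contradict Theorem 1.)

Suppose a closed connected symplectic 4-manifold is cut open along a connected, oriented, non-separating hypersurface $M$. The result is a connected manifold $V$ with $\partial V=M\sqcup -M$. Gluing copies end to end gives a symplectic manifold $V_1\cup V_2\cup\cdots$ with boundary $M$, which is half of an infinite cyclic cover. We call it a *periodic end*. A connected symplectic 4-manifold with compact boundary is *admissible* if it is compact, or is the union of a compact set and a periodic end.

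**Theorem 2.** *Let $(M,\xi)$ be a closed contact 3-manifold containing a partially planar domain $M_0$ with planar piece $M^P$. Let $(W,\omega)$ be admissible, with $\partial W=M$ and $\omega|_\xi>0$. Assume $\int_T\omega=0$ for each interface torus $T\subset M^P$. Then $W$ is compact, $M=M_0$, and either $M_0=M^P$ or $M_0$ is symmetric.*

*Proof of Theorem 1 from Theorem 2.* Let $M_0\subset M$ be a planar torsion domain. For a contact type embedding or a strong filling, $\omega|_M$ is the differential of a contact form for $\xi$. So it is exact and positive on $\xi$.

For a filling, let $W$ be the component containing $M_0$. For an embedding $M\subset X$, discard components so that $M$ and $X$ are connected. If $M$ separates $X$, let $W$ be the side whose oriented boundary is $M$. Otherwise let $W$ be the periodic end above. In each case Theorem 2 says that $M_0$ is not a planar torsion domain, a contradiction. ∎

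Theorem 2 also gives the separation theorem for partially planar domains [W1, Theorem 5], and the obstruction to weak fillings by planar torsion in [NW].

## 3. Closing the pages by a cut

We use the neighbourhood theorem for hypersurfaces, a case of [Go].

**(F0)** Let $(Y,\Omega)$ be a symplectic 4-manifold with compact boundary, and let $\gamma$ be a 1-form on $\partial Y$ with $\gamma\wedge\Omega>0$. Then $\Omega=\Omega|_{\partial Y}+d(t\gamma)$ on some collar $[-\varepsilon,0]\times\partial Y$. Consequently, symplectic manifolds can be glued along oppositely oriented boundaries on which their forms agree.

Assume the hypotheses of Theorem 2, and put $Z=(B\cup I)\cap M^P$. This set is not empty.

Extend a Giroux form $\lambda$ to a contact form for $\xi$ on $M$. Along each $N$ we have
$$d\theta(R)>0,\qquad \lambda(\partial_\theta)>0. \tag{1}$$
Shrink the $U_N$ so that they are disjoint and (1) holds on them. Rescale $\rho$ so that $U_N=\{r<2\}$.

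**Proposition 3.** *There are an admissible $(Y,\Omega)$ containing $W$ as a closed subset, and a 1-form $\gamma$ on $\partial Y$ with $\gamma\wedge d\gamma\ge0$ and $\gamma\wedge\Omega>0$, with the following properties.*

*(i) $\partial Y$ is obtained from $M$ by deleting $\{r<1/3\}$ and collapsing the $\theta$-circles in $\{r=1/3\}$, for each $N\subset Z$. So a page $Q$ with all its ends at $Z$ becomes a closed surface $\widehat Q$ of the same genus.*

*(ii) $\gamma$ is contact on $M\setminus M_0$ and along $(B\cup I)\setminus Z$. On the part of $\partial Y$ coming from $M_0$, it equals $d\pi$ outside the $U_N$ with $N\not\subset Z$.*

*(iii) For each $N\subset Z$ there is a compact surface $(D_N,\partial D_N)\subset(Y,\partial Y)$ such that, for $Q$ as in (i), $\widehat Q\cdot D_N$ is the number of ends of $Q$ at $N$.*

*Proof.* **Step 1: an auxiliary form.** For each $N$ choose smooth functions $f,g:[0,2)\to[0,1]$ with
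$$f'<0<g'\ \text{ on }(0,1),\qquad (f,g)=(0,1)\ \text{ on }[1,2).$$
The following table prescribes them near $0$ and defines a 1-form $\mu$ on $U_N$.

| $N$ | $\mu$ | $f$ and $g$ |
|---|---|---|
| binding | $d\theta$ | $f=1-r^2$ and $g=r^2$ on $[0,1/2]$ |
| interface | $d\theta$ | $f=1-r^2$ and $g=r$ on $[0,1/2]$ |
| boundary | $\lambda$ | $1-f$ and $g$ vanish to infinite order at $0$ |

Define
$$\alpha=\begin{cases} f(r)\,\mu+g(r)\,d\pi&\text{on each }U_N,\\ d\pi&\text{on the rest of }M_0,\\ \lambda&\text{on }M\setminus M_0.\end{cases}$$
Near $B$ this is $(1-\rho^2)d\theta+\rho^2d\phi$, and near $I$ it is $(1-\rho^2)d\theta+\rho\,d\phi$. Along $\partial M_0$ it agrees with $\lambda$ to infinite order. So $\alpha$ is smooth, and is contact along every $N$. For $0<r<1$,
$$\alpha\wedge d\alpha=f^2\,\mu\wedge d\mu+fg\,d\pi\wedge d\mu+(fg'-f'g)\,\mu\wedge dr\wedge d\pi .$$
The first two terms are nonnegative, and the third is positive by (1). Hence $\alpha\wedge d\alpha\ge0$ everywhere, and $\alpha$ is contact on each $\{r<1\}$ and on $M\setminus M_0$.

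By (1) and the Giroux condition, $\alpha(R)>0$ everywhere. Equivalently, $\alpha\wedge d\lambda>0$.

**Step 2: collars.** Write $\omega_M=\omega|_M$. Choose $L>0$ so large that $\sigma=\omega_M+L\,d\lambda$ satisfies
$$\alpha\wedge\sigma>0. \tag{2}$$
Attach to $W$ the collar $[0,L]\times M$ with the form $\omega_M+d(t\lambda)$. Its square is $2\,dt\wedge\lambda\wedge(\omega_M+t\,d\lambda)>0$, and it restricts to $\sigma$ on the new boundary.

For $N\subset Z$, the form $\sigma$ is exact on $U_N$. For tori this is the hypothesis $\int_N\omega=0$. So there is a 1-form $\nu$ on $M$, compactly supported in the sets $\{r<1\}$ around $Z$, with $d\nu=\sigma$ on the sets $\{r\le1/2\}$ around $Z$.

Let $\psi(s)$ be a smooth function equal to $0$ for $s\le1/4$ and to $1$ for $s\ge1/2$. On $[0,1]\times M$ put
$$\Omega=\sigma+d\big(Ks\,\alpha-\psi(s)\,\nu\big),\qquad K>0.$$
Off the compact set $[1/4,1]\times\operatorname{supp}\nu$, we have
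$$\Omega^2=2K\,ds\wedge\alpha\wedge(\sigma+Ks\,d\alpha)>0.$$
On that set, $\Omega/K$ converges as $K\to\infty$ to $d(s\alpha)$, which is symplectic there because $\alpha$ is contact. So $\Omega$ is symplectic for large $K$.

For large $K$ and each $N\subset Z$, we also have
$$d\pi\wedge\Omega|_{s=1}=d\pi\wedge(\sigma-d\nu)-Kf'\,d\theta\wedge dr\wedge d\pi>0\quad\text{on }\{1/3\le r\le1\}. \tag{3}$$
Indeed, near $r=1$ the first term is positive by (2), and the term containing $K$ is nonnegative. On the remaining compact set, $-f'$ has a positive lower bound.

Fix such a $K$. Since $\Omega|_{s=0}=\sigma$, we can attach this second collar. Write $\Omega$ for the symplectic form on the whole enlarged manifold.

**Step 3: the cut.** Fix $N\subset Z$. Write $\{r<1/2\}=S^1_\theta\times F$, where $F$ is a disc or an annulus. On this set
$$\alpha=(1-r^2)(d\theta+\beta),\qquad \beta=\frac{\rho^2\,d\phi}{1-\rho^2}\quad\text{or}\quad\beta=\frac{\rho\,d\phi}{1-\rho^2},$$
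respectively. In both cases $d\beta$ is an area form on $F$. On $O=(1/2,1]\times S^1\times F$ we therefore have
$$\Omega=K\,d\big(H(d\theta+\beta)\big),\qquad H=s(1-r^2).$$

Let $c=8/9$. The set $\{H\ge c\}$ is compact in $O$, since $s\ge8/9$ and $r\le1/3$ on it. **Delete $\{H>c\}$ and collapse each $\theta$-circle in $\{H=c\}$ to a point.**

The coordinate
$$w=w_1+iw_2=\sqrt{c-H}\;e^{-i\theta}$$
identifies what remains of $O$ with
$$\Big\{(w,z)\in\mathbb C\times F:\ \tfrac12(1-r^2)<c-|w|^2\le1-r^2\Big\}.$$
This is a smooth manifold whose boundary is the regular level set $\{r^2-|w|^2=1/9\}$. In these coordinates
$$\Omega=K\Big(2\,dw_1\wedge dw_2+d\big((c-|w|^2)\beta\big)\Big).$$
This form is smooth across $w=0$. There it equals $K(2\,dw_1\wedge dw_2+c\,d\beta)$, which is nondegenerate.

Doing this for every $N\subset Z$ gives an admissible $(Y,\Omega)$ satisfying (i).

**Step 4: the boundary.** Near the collapsed circles, $(w,\pi)$ are coordinates on $\partial Y$. Let $\gamma=d\pi$ on what remains of each $U_N$ with $N\subset Z$, and let $\gamma=\alpha$ elsewhere. The two formulas agree for $1\le r<2$. So $\gamma$ is smooth, $\gamma\wedge d\gamma\ge0$, and (ii) holds.

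Outside the sets $\{r<1\}$ around $Z$, we have $\gamma\wedge\Omega=\alpha\wedge(\sigma+K\,d\alpha)>0$. Inside them, $\gamma\wedge\Omega>0$ for $w\neq0$ by (3). At $w=0$ it equals $2K\,d\pi\wedge dw_1\wedge dw_2\ne0$, so it is positive by continuity.

Finally let $D_N=\{w=0,\ r\le1/3\}$, co-oriented by $w$, and orient $\widehat Q$ by $\Omega$. Then $\widehat Q$ meets $D_N$ once for each end of $Q$ at $N$. At each such point $w$ is a positively oriented coordinate on $\widehat Q$. This proves (iii). ∎

## 4. A sphere in the boundary

**Proposition 4.** *Let $(Y,\Omega)$ be admissible, and let $\gamma$ be a 1-form on $\partial Y$ with $\gamma\wedge d\gamma\ge0$ and $\gamma\wedge\Omega>0$. Let $S\subset\partial Y$ be an embedded sphere tangent to $\ker\gamma$. Orient all such spheres by $\Omega$.*

*(a) Every point of $\partial Y$ lies on an embedded sphere in $\partial Y$ which is tangent to $\ker\gamma$ and homologous to $S$ in $Y$.*

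*(b) If $S\cdot D\ne0$ for some compact surface $(D,\partial D)\subset(Y,\partial Y)$, then $Y$ is compact.*

We use four standard facts. They hold for every smooth tame almost complex structure $J$ on a symplectic 4-manifold without boundary. A *$J$-sphere* means a nonconstant $J$-holomorphic sphere which is not multiply covered, and we identify it with its image.

**(F1) Positivity and adjunction** [MS, §2.6 and Appendix E]. Distinct $J$-spheres satisfy $E\cdot E'\ge0$, with equality only if they are disjoint. The integer $E\cdot E-c_1(E)+2$ is even, and it vanishes exactly when $E$ is embedded.

**(F2) Automatic transversality** [HLS], [W3, Chapter 2]. An embedded $J$-sphere of square zero has a neighbourhood foliated by embedded $J$-spheres homologous to it.

**(F3) Gromov compactness** [MS, Chapter 5]. Suppose $J$-spheres in a class $A$ lie in a fixed compact set and pass through points $p_n\to p$. Then $A=\sum_{i=1}^k m_i[E_i]$, where $m_i\ge1$ and the $E_i$ are distinct $J$-spheres whose union is connected and contains $p$.

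**(F4) Monotonicity** [S, §4.3]. Fix a metric and a compact set. There are $\delta,\hbar>0$ such that every $J$-sphere through a point $p$ of that set has symplectic area at least $\hbar$ in the ball $B_\delta(p)$. The constants depend only on the data near the compact set.

*Proof of Proposition 4.* Take the collar given by (F0). Let $v$ be the vector field on $\partial Y$ in the kernel of $\Omega|_{\partial Y}$ with $\gamma(v)=1$. On the collar choose a $t$-invariant $J$ with $J\partial_t=v$ which preserves $\ker\gamma$ and is compatible there with $\Omega|_{\partial Y}$. Then
$$dt\circ J=-\gamma,\qquad d\gamma(e,Je)\ge0\quad\text{for }e\in\ker\gamma\subset T\partial Y. \tag{4}$$

This $J$ is tame at $t=0$, and hence on the whole collar after shrinking $\varepsilon$. Extend it to a tame $J$ on $Y$ and choose a metric. If $Y$ has a periodic end, take both to be lifted from the closed manifold outside a compact set. Closed bounded subsets of $Y$ are then compact.

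We consider $J$-spheres in the interior $Y^\circ$. Put $C=(-\varepsilon,0)\times\partial Y$ and $A=[S]$. The spheres $\{t\}\times S\subset C$ are disjoint embedded $J$-spheres. So $A\cdot A=0$, and $c_1(A)=2$ by (F1).

**Step 1: a $J$-sphere that meets $C$ lies in one level $\{t\}\times\partial Y$ and is tangent to $\ker\gamma$.**

Let $u$ parametrize the sphere, and put $a=t\circ u$ on $u^{-1}(C)$. In a local holomorphic coordinate $x+iy$, (4) gives $u^*\gamma=a_x\,dy-a_y\,dx$. Thus
$$u_x=a_x\partial_t-a_yv+e,\qquad u_y=a_y\partial_t+a_xv+Je$$
with $e\in\ker\gamma\subset T\partial Y$. Differentiating $u^*\gamma$ gives $\Delta a=d\gamma(u_x,u_y)$, that is,
$$\Delta a+d\gamma(v,e)\,a_x+d\gamma(v,Je)\,a_y=d\gamma(e,Je)\ge0 .$$
Hopf's strong maximum principle [GT, Theorem 3.5] allows such first-order terms. It shows that $a$ is constant near any local maximum.

The function $a$ attains its maximum, because $u^{-1}([t_0,0]\times\partial Y)$ is compact for each $t_0>-\varepsilon$. The set where it does so is compact and open, so it is the whole sphere. Hence $a$ is constant and $u^*\gamma=0$.

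**Step 2: $J$-spheres in the class $A$ have uniformly bounded diameter.**

This is clear for those contained in $C$. By Step 1, the others lie in $Y^\circ\setminus C$. There the constants in (F4) can be chosen uniformly, by compactness and periodicity. Such a sphere is connected and has area $\Omega(A)$, so its diameter is at most $2\delta(\Omega(A)/\hbar+1)$.

**Step 3: embedded spheres fill almost all of $Y^\circ$.**

Let $G$ be the union of the embedded $J$-spheres in the class $A$. It is nonempty, and it is open by (F2).

Let $\mathcal E$ be the union of all $J$-spheres of negative square. By (F1), each homology class contains at most one such sphere, so there are countably many. Hence $Y^\circ\setminus\mathcal E$ is dense. It is also path connected, since a generic path between two of its points misses countably many given smooth images of $S^2$ in a 4-manifold.

We claim that every $p\in Y^\circ$ in the closure of $G$ lies in $G\cup\mathcal E$. Take embedded $J$-spheres in the class $A$ through points $p_n\to p$. By Steps 1 and 2 they stay in a compact subset of $Y^\circ$. So (F3) gives $A=\sum_{i=1}^k m_i[E_i]$, with $\bigcup E_i$ connected and containing $p$.

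Since $A$ is represented by a $J$-sphere of square zero, (F1) gives $A\cdot E_i\ge0$ for all $i$. Since $\sum m_i\,A\cdot E_i=A\cdot A=0$, all these numbers vanish. There are two cases.

- If $k\ge2$, each $E_i$ meets some other $E_j$. Therefore
$$m_i\,E_i\cdot E_i=-\sum_{j\ne i}m_j\,E_i\cdot E_j<0,$$
and $p\in\mathcal E$.
- If $k=1$, then $E_1\cdot E_1-c_1(E_1)+2=2-2/m_1$. This is an even integer, so $m_1=1$ and it vanishes. By (F1), $E_1$ is embedded, and $p\in G$.

This proves the claim. Thus $G\setminus\mathcal E$ is nonempty, open and closed in $Y^\circ\setminus\mathcal E$, and so
$$Y^\circ\setminus\mathcal E\subset G.$$

**Step 4: conclusion.**

Let $q\in\partial Y$. By Step 1, each $J$-sphere meets the arc $(-\varepsilon,0)\times\{q\}$ in at most one point. So the arc is not contained in $\mathcal E$, and it meets an embedded $J$-sphere in the class $A$. By Step 1 again, translating this sphere to $t=0$ proves (a).

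In (b), every sphere in the class $A$ meets the compact set $D$. By Step 2, $G$ is bounded. Since $G$ is dense, $Y$ is compact. ∎

## 5. Proof of Theorem 2

Take $(Y,\Omega,\gamma)$ from Proposition 3. A page $P$ of $M^P$ has genus zero and has all its ends at $Z$. So $S=\widehat P$ is a sphere, and it is tangent to $\ker\gamma$ by (ii). By (iii),
$$S\cdot D_N\ge1\quad\text{for every }N\subset Z.$$
Proposition 4(b) shows that $Y$ is compact. Hence $W$ is compact.

By Proposition 4(a), every point of $\partial Y$ lies on a surface tangent to $\ker\gamma$. So $\gamma$ is nowhere contact. By (ii), this forces $M=M_0$ and $B\cup I=Z$. In particular $\partial M_0=\emptyset$.

It follows that $\gamma=d\pi$ on all of $\partial Y$, and the leaves of $\ker\gamma$ are the closed connected surfaces $\widehat Q$. An embedded sphere tangent to a foliation by surfaces is a leaf. So Proposition 4(a) says that every $\widehat Q$ is a sphere homologous to $S$.

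Suppose $M_0\ne M^P$. Let $M'$ be any other piece, and let $Q$ be one of its pages. For every component $N$ of $B\cup I$,
$$\widehat Q\cdot D_N=S\cdot D_N\ge1 .$$
Thus $N$ has a side in $M'$ and a side in $M^P$. A binding circle has only one side, so $B=\emptyset$. An interface torus has only two sides, so $M'$ is the only piece besides $M^P$. Finally, $P$ and $Q$ both have genus zero and one end for each interface torus, so they are diffeomorphic. Hence $M_0$ is symmetric. ∎
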